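# A short proof of the rigidity theorem for quaternionic skew-Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrysikos, Cortés and Gregorovič proved that a quaternionic skew-Hermitian manifold with non-degenerate Hermitian Ricci tensor is a quaternionic Kähler locally symmetric space, and they listed the complete simply connected examples. We derive this theorem from the Bianchi identities and linear algebra, without holonomy theory and without any classification of symmetric spaces. Local symmetry turns out not to need non-degeneracy. The same two elementary lemmas also give their results on the Swann bundle and their curvature formula.

## 1. Introduction

Let $M$ be a connected manifold of dimension $4n$, with $n\ge2$. Let $Q\subset\operatorname{End}(TM)$ be a subbundle locally spanned by *admissible frames* $J_1,J_2,J_3$, so that $J_a^2=-1$ and $J_aJ_b=-J_bJ_a=J_c$. Throughout, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. A bilinear form is *Hermitian* if it is invariant under each $J_a$, or equivalently if every element of $Q$ is skew for it.

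We call $(M,Q,\omega)$ *quaternionic skew-Hermitian* if $\omega$ is a non-degenerate Hermitian 2-form and there is a torsion-free connection $\nabla$ preserving $Q$ and $\omega$. This is the same as a torsion-free $\mathrm{SO}^*(2n)\mathrm{Sp}(1)$-structure [CGW1]. Write $R$ for the curvature of $\nabla$ and $r(y,z)=\operatorname{tr}(x\mapsto R(x,y)z)$ for its Ricci tensor.

**Theorem A.** *Let $(M^{4n},Q,\omega)$, $n\geq 2$, be quaternionic skew-Hermitian, with $r$ Hermitian.*

1. *$M$ is locally symmetric: $\nabla R=0$.*
2. *If $r$ is non-degenerate, it is a pseudo-Riemannian quaternionic Kähler metric with Levi-Civita connection $\nabla$. Moreover, $(M,Q,\omega)$ is locally isomorphic to one of the symmetric spaces*
$$M_{p,q}=\frac{\mathrm{SU}(2+p,q)}{\mathrm S(\mathrm U(2)\times \mathrm U(p,q))}\quad(p+q=n),\qquad N_m=\frac{\mathrm{SL}(m+1,\mathbb H)}{\mathrm S(\mathrm{GL}(1,\mathbb H)\times \mathrm{GL}(m,\mathbb H))}\quad(2m=n),$$
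*with an invariant structure described in §3, Step 4. If $M$ is also simply connected and geodesically complete, the isomorphism is global.*

For non-degenerate $r$ this is the main classification theorem of Chrysikos, Cortés and Gregorovič [CCG, Theorem 2.14]. They index the second family by $n$. Since $\dim N_m=8m$, the member of dimension $4n$ has $m=n/2$.

### Previous work

The proof in [CCG] rests on four substantial inputs:

- the Merkulov–Schwachhöfer determination of the curvature module [MS], followed by explicit computation of the curvature and Ricci tensors;
- a theorem of Alekseevsky and Marchiafava [AM, Theorem 5.5], which shows that $r$ is parallel;
- the Alekseevsky–Cortés theory of quaternionic Kähler symmetric spaces [AC], which gives semisimplicity;
- the classification of semisimple quaternionic skew-Hermitian symmetric spaces [CGW1].

In 2026, Chrysikos and Gregorovič [CG] reproved the last input using symmetric pairs and extended Dynkin diagrams. They also classified the non-semisimple symmetric spaces, using the Cahen–Schwachhöfer construction [CS]. I know of no other proof of the theorem.

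### What is new

The proof in §§2–3 uses none of these inputs. It shows directly that $r$ determines $R$, that $r$ is parallel, and that the endomorphism relating $r$ to $\omega$ has scalar square. The sign of that scalar distinguishes the two families. The proof also removes the non-degeneracy hypothesis from the local symmetry statement of [CCG].

Sections 4 and 5 are not needed for Theorem A. They give short proofs of the other principal results of [CCG]: the Swann bundle theorems, with one hypothesis removed, and the curvature formula.

### Textbook facts used

Besides the two Bianchi identities, the proof of Theorem A uses the following facts from [KN].

**Pair symmetry** (Ch. V, §1). If $R$ satisfies the first Bianchi identity and every $R(x,y)$ is skew for a symmetric bilinear form $g$, then $g(R(x,y)z,w)=g(R(z,w)x,y)$.

**Cartan's theorem** (Ch. VI, §7). Suppose two connected manifolds carry torsion-free connections with parallel curvature. Then a linear isomorphism of tangent spaces that preserves curvature is the differential of a local affine isomorphism. If both manifolds are complete and simply connected, it is the differential of a global one.

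**The canonical connection** (Ch. XI, §3). The canonical connection of a symmetric space $G/L$ is torsion-free and complete, and it preserves all invariant tensors and subbundles of tensors. Its curvature is $R(x,y)z=-[[x,y],z]$, so its Ricci tensor is $-\frac12$ times the restricted Killing form.

## 2. Two lemmas

Fix a tangent space $V$ and an admissible frame. The forms $g_a=\omega(\cdot,J_a\cdot)$ are symmetric and non-degenerate. Let $E\subset V\otimes\mathbb C$ be the $i$-eigenspace of $J_1$. Then $J_2$ exchanges $E$ and $\bar E$. Every Hermitian form, extended complex bilinearly, vanishes on $E\times E$ and on $\bar E\times\bar E$.

Let $\mathfrak s=\mathfrak{so}^*(2n)$ be the space of $\omega$-skew endomorphisms commuting with $Q$. Let $\mathcal K$ be the space of maps $R:\Lambda^2V\to\mathfrak s\oplus Q$ satisfying the first Bianchi identity. Since $\nabla$ is torsion-free and preserves $Q$ and $\omega$, its curvature and every derivative $\nabla_xR$ lie in $\mathcal K$. For $R\in\mathcal K$ write
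$$R(x,y)=R^0(x,y)+\sum_a\rho_a(x,y)J_a,\qquad R^0(x,y)\in\mathfrak s .$$
Then
$$[J_a,R(x,y)]=2\rho_b(x,y)J_c-2\rho_c(x,y)J_b.\tag{1}$$
The Ricci contraction $r$ of $R$ is symmetric, because the Bianchi identity gives $r(y,x)-r(x,y)=\operatorname{tr}R(x,y)=0$.

The first lemma is the known reason why $\mathrm{SO}^*(2n)$ is not a holonomy group (see [Br]). The second is a version of the standard trace computation of quaternionic geometry (see [AM]). We prove both in full.

**Lemma 1.** *If $R\in\mathcal K$ and $\rho_1=\rho_2=\rho_3=0$, then $R=0$.*

*Proof.* Each $R(x,y)$ commutes with $Q$, so it is skew for every $g_a$. Hence
$$g_a(R(x,y)z,w)=g_a(R(z,w)x,y).$$
Replace $(x,y)$ by $(J_1x,J_1y)$. The right side is unchanged for $a=1$ and changes sign for $a=2$. So $R(J_1x,J_1y)$ equals both $R(x,y)$ and $-R(x,y)$. ∎

**Lemma 2.** *For each $R\in\mathcal K$ there is a symmetric bilinear form $P$ such that*
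$$\rho_a(x,y)=P(x,J_ay)-P(y,J_ax),\tag{2}$$
$$r(x,y)=(4n+2)P(x,y)+2\sum_aP(J_ay,J_ax).\tag{3}$$
*If $r$ is Hermitian, then*
$$\rho_a(x,y)=\frac{r(x,J_ay)}{2(n+2)}.\tag{4}$$

*Proof.* Put $\sigma(x,y)=\sum_a\rho_a(x,J_ay)$ and $P=(r+2\sigma)/(4n-4)$. By (1),
$$\begin{aligned}\operatorname{tr}\big(z\mapsto J_aR(z,x)y\big)&=r(x,J_ay)-2\rho_b(x,J_cy)+2\rho_c(x,J_by)\\&=(4n-4)P(x,J_ay)+2\rho_a(x,y).\end{aligned}$$
The endomorphism $J_aR^0(x,y)$ anticommutes with $J_b$, so it is traceless. Hence $\operatorname{tr}(J_aR(x,y))=-4n\rho_a(x,y)$.

Apply $J_a$ to the Bianchi identity $-R(x,y)z=R(z,x)y-R(z,y)x$ and take the trace in $z$:
$$4n\rho_a(x,y)=(4n-4)\big(P(x,J_ay)-P(y,J_ax)\big)+4\rho_a(x,y).$$
This is (2). It gives $\sigma(x,y)=-3P(x,y)-\sum_aP(J_ay,J_ax)$, and so $r=(4n-4)P-2\sigma$ becomes (3).

The linear map $P\mapsto r$ defined by (3) is injective on the space of all bilinear forms. Indeed, choose a basis of $V$ that the $J_a$ permute up to sign. The largest absolute values of the matrix entries then satisfy $\|r\|\ge(4n+2-6)\|P\|$.

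This map commutes with transposition, so $P$ is symmetric. If $r$ is Hermitian, then $r/(4n+8)$ solves (3) and therefore equals $P$. Now (2) gives (4). ∎

If $r=0$, then (4) and Lemma 1 give $R=0$. By linearity we obtain:

**Corollary 3.** *An element of $\mathcal K$ is determined by its Ricci contraction.*

## 3. Proof of Theorem A

### Step 1. Local symmetry

Put $T(x,y,z)=(\nabla_xr)(y,z)$. The symmetric form $T(x,\cdot,\cdot)$ is Hermitian, because $\nabla$ preserves $Q$. It is also the Ricci contraction of $\nabla_xR\in\mathcal K$. By (4), the $J_2$-component of the second Bianchi identity is therefore
$$T(x,y,J_2z)+T(y,z,J_2x)+T(z,x,J_2y)=0 .$$

Take $x\in\bar E$ and $y,z\in E$. The second term vanishes because $z,J_2x\in E$. The third vanishes because $x,J_2y\in\bar E$. So the symmetric Hermitian form $T(x,\cdot,\cdot)$ vanishes on $E\times\bar E$, and hence identically.

Since $T$ is real, the same holds for $x\in E$. Thus $\nabla r=0$, and Corollary 3 gives $\nabla R=0$. This proves part 1.

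From now on let $r$ be non-degenerate. It is then a parallel Hermitian metric, so it is quaternionic Kähler with Levi-Civita connection $\nabla$.

### Step 2. A scalar square

Define $F$ by $\omega=r(F\cdot,\cdot)$. It is parallel, invertible and $r$-skew, and it commutes with $Q$. Hence $r(\cdot,F^2\cdot)$ is a second parallel symmetric form. Pair symmetry for this form, and then for $r$, gives
$$r(R(x,y)z,F^2w)=r(R(z,w)x,F^2y)=r(R(x,F^2y)z,w).$$
So $F^2R(x,y)=R(x,F^2y)$. Taking the commutator with $J_1$, we get
$$F^2\,[J_1,R(x,y)]=[J_1,R(x,F^2y)].$$

By (1), both commutators lie in $Q$. By (4), the one on the left is non-zero for suitable $x,y$. Therefore $F^2$ lies in the division algebra $\mathbb R\oplus Q\cong\mathbb H$. It commutes with $Q$, so it is a real scalar. On $V$ we can thus write
$$\omega=\lambda\,r(I\cdot,\cdot),\qquad\lambda>0,\qquad I^2=\pm1,$$
where $I$ is $r$-skew and commutes with $Q$.

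### Step 3. Linear normal forms

We classify the data $(V,J_a,r,I)$ up to isomorphism.

Suppose $I^2=-1$. Then $IJ_1$ is an $r$-self-adjoint involution that anticommutes with $J_2$. So there is an orthogonal decomposition $V=W\oplus J_2W$, where $W=\ker(I-J_1)$. An orthonormal complex basis of the pseudo-Hermitian space $(W,J_1,r)$ is an orthonormal quaternionic basis $v_1,\dots,v_n$ of $V$ with $Iv_k=J_1v_k$. The data are therefore determined by the signature $(4p,4q)$ of $r$.

Suppose $I^2=1$. The eigenspaces $V_\pm$ of $I$ are $Q$-invariant and $r$-isotropic. So $r$ identifies $V_-$ with $V_+^*$, with $J_a$ acting by minus its transpose. The data are determined by the quaternionic vector space $V_+$. Hence $n=2m$ is even, and there is only one isomorphism class.

### Step 4. Comparison with the models

Let $G/L$ be $M_{p,q}$ or $N_m$. It is simply connected, because $L$ is connected and contains a maximal torus of a maximal compact subgroup of $G$. Its tangent space $\mathfrak m$ at the origin consists of off-diagonal block matrices:
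$$\mathfrak m\cong\operatorname{Hom}_{\mathbb C}(\mathbb C^2,\mathbb C^{p,q})\quad\text{for }M_{p,q},\qquad \mathfrak m\cong\mathbb H^m\oplus(\mathbb H^m)^*\quad\text{for }N_m .$$
It carries the following $L$-invariant data.

- The normal subgroup $\mathrm{SU}(2)\cong\mathrm{Sp}(1)$ in the first block of $L$ acts on $\mathfrak m$ as on a sum of copies of $\mathbb H$. Its Lie algebra defines $Q$.
- The centre of the Lie algebra of $L$ acts by multiples of an endomorphism $I$ that commutes with $Q$. For $M_{p,q}$ it is multiplication by $i$. For $N_m$ it is $+1$ on one summand and $-1$ on the other.
- The Ricci tensor $r$ is $-\frac12$ times the Killing form. So it is non-degenerate, and $Q$ and $I$ are skew for it. For $M_{p,q}$ its signature is $(4p,4q)$.

Thus $Q$ and $\omega=\lambda\,r(I\cdot,\cdot)$ form an invariant quaternionic skew-Hermitian structure for each $\lambda>0$. These models realise every normal form of Step 3.

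Consequently there is a linear isomorphism from $V$ to the tangent space of one of the models that preserves $Q$, $\omega$ and $r$. By Corollary 3 it preserves $R$. By Step 1 and Cartan's theorem it is the differential of a local affine isomorphism, which is global if $M$ is complete and simply connected. This map preserves $Q$ and $\omega$, because they are parallel and it preserves them at one point. ∎

## 4. The Swann bundle

Let $S\to M$ be the $\mathrm{SO}(3)$-bundle of admissible frames. Using the parallel volume form $\omega^{2n}$, we identify the Swann bundle with $\pi:\hat M=\mathbb R_+\times S\to M$. Its connection form is
$$\theta=\theta_0+\sum_a\theta_ae_a,\qquad\theta_0=dt/t,$$
where $e_1,e_2,e_3$ are the imaginary quaternion units. The horizontal distribution is $\mathcal H=\ker\theta$.

The bundle $\pi^*TM$ carries a tautological admissible frame $J_a$, so the $\rho_a$ become horizontal 2-forms on $\hat M$. The structure equations of the pulled-back connection are
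$$\nabla J_a=2(\theta_c\otimes J_b-\theta_b\otimes J_c),\qquad d\theta_a=\rho_a-2\theta_b\wedge\theta_c.\tag{5}$$
The first defines the $\theta_a$. The second follows by differentiating the first and using (1).

The almost hypercomplex structure $\hat H=(\hat J_a)$ of [CCG] is given by
$$\pi_*\hat J_aX=J_a\pi_*X,\qquad\theta(\hat J_aX)=-\theta(X)e_a .$$
Put $\beta_a=\theta_0\wedge\theta_a+\theta_b\wedge\theta_c$. The forms with this name in [CCG] are $t^{-2}\beta_a$.

**Theorem B.** *Let $(M^{4n},Q,\omega)$, $n\ge 2$, be any quaternionic skew-Hermitian manifold.*

1. *$\hat H$ is hypercomplex.*
2. *For every nowhere vanishing smooth $(f_1,f_2,f_3):\hat M\to\mathbb R^3$, the form $\tilde\omega=\pi^*\omega+\sum_af_a\beta_a$ is non-degenerate and $\hat H$-Hermitian. So $(\hat H,\tilde\omega)$ is an $\mathrm{SO}^*(2n+2)$-structure.*
3. *If $\hat M$ carries a closed 2-form $\beta$ with kernel $\mathcal H$, then $R=0$. In particular, $d\tilde\omega\ne0$ unless $M$ is flat.*

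This recovers [CCG, Theorems 3.5 and 3.11, Corollary 3.13]. There, part 1 is deduced from a theorem of Cortés and Hasegawa [CH], and part 3 is proved for Hermitian $\beta$ by computing $d\beta$.

To translate into torsion types, recall from [CGW2, Theorems 1.8 and 1.9] that $\hat H$ is hypercomplex exactly in type $\mathcal X_{3457}$, and that $\tilde\omega$ is closed exactly in type $\mathcal X_{1567}$. So $(\hat H,\tilde\omega)$ has type $\mathcal X_{3457}$, with non-zero $\mathcal X_{34}$-component unless $M$ is flat.

*Proof.* (1) By cyclic symmetry it suffices to treat $\hat J_1$. Put
$$\phi=\theta_0+i\theta_1,\qquad\psi=\theta_2-i\theta_3,\qquad N=J_2-iJ_3 .$$
A complex vector $X$ has type $(1,0)$ exactly when $\phi(X)=\psi(X)=0$ and $\pi_*X\in E$. Equations (5) give
$$d\phi=i\rho_1-2i\,\psi\wedge\theta_3,\qquad d\psi=\rho_2-i\rho_3+2i\,\theta_1\wedge\psi,\qquad\nabla J_1=2(\theta_3\otimes N-\psi\otimes J_3).$$
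Since $P$ is symmetric and $N$ annihilates $E$, equation (2) shows that $\rho_1$ and $\rho_2-i\rho_3$ vanish on $E\times E$.

Let $X,Y$ be vector fields of type $(1,0)$. The first two equations give $\phi([X,Y])=\psi([X,Y])=0$. The third shows that $\nabla_X$ and $\nabla_Y$ preserve $E$. As $\nabla$ is torsion-free,
$$\pi_*[X,Y]=\nabla_X\pi_*Y-\nabla_Y\pi_*X\in E.$$
So $[X,Y]$ has type $(1,0)$, and $\hat J_1$ is integrable.

(2) The form $\theta\wedge\bar\theta=-2\sum_a\beta_ae_a$ is unchanged under $\theta\mapsto-\theta e_a$. So the $\beta_a$ are Hermitian, as is $\pi^*\omega$. Moreover,
$$\Big(\sum_af_a\beta_a\Big)^2=2\Big(\sum_af_a^2\Big)\,\theta_0\wedge\theta_1\wedge\theta_2\wedge\theta_3 .$$
Thus $\tilde\omega$ is the direct sum of non-degenerate forms on the horizontal and vertical spaces.

(3) For horizontal fields $X,Y$ we have $0=d\beta(X,Y,\cdot)=-\beta([X,Y],\cdot)$, so $[X,Y]$ is horizontal. By (5), $\rho_a(X,Y)=-\theta_a([X,Y])=0$. Lemma 1 gives $R=0$. The last assertion follows by taking $\beta=\sum_af_a\beta_a$, since $d\omega=0$. ∎

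## 5. The curvature formula

Finally we recover the description of $\mathcal K$ that [CCG] derives from [MS]. Define
$$(x\circ y)z=\omega(x,z)y+\omega(y,z)x-\sum_a\big(g_a(x,y)J_az+g_a(y,z)J_ax+g_a(z,x)J_ay\big).$$
For $A=A_0+A_1\in\mathfrak s\oplus Q$, put
$$R_A(x,y)=2\omega(x,y)A+x\circ Ay-y\circ Ax .$$
This is the formula of [MS, CS, CCG], in the normalisation $\kappa=2$ of [CCG].

**Theorem C.** *The map $A\mapsto R_A$ is an isomorphism $\mathfrak s\oplus Q\to\mathcal K$. The Ricci contraction of $R_A$ is*
$$r=(4n+8)\,\omega(A_0\cdot,\cdot)+8n\,\omega(A_1\cdot,\cdot).$$
*In particular, $r$ is Hermitian if and only if $A\in\mathfrak s$, if and only if $R_A$ is $\mathrm{Sp}(1)$-invariant.*

*Proof.* **The tensor $R_A$ lies in $\mathcal K$.** The map $f=\omega(x,\cdot)y+\omega(y,\cdot)x$ is $\omega$-skew, and
$$x\circ y=\Big(f+\sum_aJ_afJ_a^{-1}\Big)-\sum_ag_a(x,y)J_a\in\mathfrak s\oplus Q.\tag{6}$$
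The sum over $a$ in the definition of $(x\circ y)z$ is symmetric in $x,y,z$. So, in the Bianchi sum of $R_A$, the terms containing $Ax$ add up to
$$2\omega(y,z)Ax+(Ax\circ z)y-(Ax\circ y)z=\omega(Ax,y)z-\omega(Ax,z)y .$$
The cyclic sum of this expression vanishes, because $\omega(A\cdot,\cdot)$ is symmetric.

**Ricci contraction and injectivity.** Write $A_1=\sum_at_aJ_a$. By (6), the tensor $R_A$ has
$$\rho_a(x,y)=2t_a\omega(x,y)+\omega(Ax,J_ay)-\omega(Ay,J_ax).$$
Also $2t_a\omega(x,y)=\omega(A_1x,J_ay)-\omega(A_1y,J_ax)$. Hence (2) is solved by
$$P=\omega\big((A_0+2A_1)\cdot,\cdot\big).\tag{7}$$
A symmetric solution of (2) is unique. Indeed, the difference of two solutions changes sign under each of $J_1$, $J_2$ and $J_1J_2$, so it is zero. Substituting (7) in (3) now gives the stated Ricci formula, and with it injectivity.

**Surjectivity.** Let $R\in\mathcal K$. By Lemma 1, it suffices to show that its form $P$ has the shape (7). For $x,y,u\in E$, the Bianchi identity gives
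$$\omega(R(x,y)J_2u,u)+\omega(R(y,J_2u)x,u)-\omega(R(x,J_2u)y,u)=0 .$$
The first term vanishes, because $R^0(x,y)$ is $g_2$-skew, $\rho_1(x,y)=0$, and $E$ is $\omega$-isotropic. Since $J_3=-iJ_2$ on $E$, equation (2) shows that the second term is
$$(\rho_2-i\rho_3)(y,J_2u)\,\omega(J_2x,u)=2P(y,u)g_2(x,u).$$
The third term is computed in the same way. Thus
$$P(y,u)g_2(x,u)=P(x,u)g_2(y,u).$$

The form $g_2$ is non-degenerate on $E$, so we may write $P|_E=g_2(\cdot,C\cdot)$. The last identity says that every non-zero $u\in E$ is an eigenvector of $C$. Hence $C$ is a complex scalar.

Since $g_3=-ig_2$ on $E$, we can subtract a real combination of $g_2,g_3$ from $P$ to obtain a form that vanishes on $E\times E$, and so is $J_1$-invariant. Hence $P-J_1^*P$ lies in the real span of $g_1,g_2,g_3$. The same holds with $J_2$ or $J_3$ in place of $J_1$. So $P$ differs from the symmetric Hermitian form $\frac14(P+\sum_aJ_a^*P)$ by an element of that span. This is exactly the shape (7).

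The final equivalences hold because $A\mapsto R_A$ and $R\mapsto r$ are injective and $\mathrm{Sp}(1)$-equivariant. ∎
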